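# Load-dependent avalanche exponents in solvable hierarchical fuse networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of hierarchical fuse networks show power-law distributed failure precursors at all loads, with an exponent that falls as the load grows. We derive such behavior from Kirchhoff's laws for networks whose links contain many fibers and whose cross-links are stiff. For every generator size, including the binary one, the mean avalanche size grows like a power of system size at every load. For wide generators we obtain the full distribution: each hierarchical level multiplies the distance from criticality by the ratio $q$ of tangent to secant stiffness. If modules of depth $k$ fill a fraction proportional to $p^k$ of the sample, the distribution is a power law without cut-off at every load. Its exponent, $\tau=2+\ln p/(2\ln q)$, decreases continuously to 2 at failure.

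---

Tendon, bone and wood carry load through fibers that are grouped into modules, which are in turn grouped into larger modules. A minimal description of such materials is the hierarchical fuse network (HFN) of Moretti, Dietemann and Zaiser [1], where fibers are joined by nested cross-links and separated by gaps of power-law distributed length. In simulations of this model, the bursts that precede failure have sizes distributed as $s^{-\tau}$, with no visible cut-off at any load. The exponent drops with increasing load and reaches about 2.2–2.3 at the peak. Ref. [1] traced this to the gap distribution, drew an analogy with Griffiths phases on modular networks [2], and left open how $\tau$ depends on the microstructure.

Later studies of precursors in hierarchical beam networks [3], patterned paper [4] and hierarchical fiber bundles [5] rest on simulation and experiment. Exact results for hierarchical bundles concern their strength [6]. The burst distribution is known exactly for the equal-load-sharing bundle [7,8], but it becomes scale free only at failure. For amorphous solids, it has been argued that stress redistribution of both signs maintains marginal stability well below failure [9,10], and a related mechanism operates here. To our knowledge, neither the absence of a cut-off nor a load-dependent exponent has been derived for a hierarchical fuse network. We derive both.

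Our networks are built recursively from fuses of unit conductance. A *link* $H_0$ consists of $m$ fuses in parallel. A *bundle* $B_j$ of order $j$ consists of $b$ copies of $H_{j-1}$ in parallel. A *chain* $H_j$ consists of $b$ copies of $B_j$ in series, joined by cross-links that span their width. We call links, bundles and chains *cells*, and write $N_C$ for the number of fuses in a cell $C$. Two arrangements are considered.

The *regular* network $H_n$ has $L\times L$ links, with $L=b^n$. Its gap lengths have the exponent $\kappa=3$, and $b=2$ gives the architecture of the deterministic HFN of Ref. [1].

The *graded* network is a series stack of *bands* of width $L$. A band of order $k\le n$ consists of $b^{n-k+1}$ copies of $H_{k-1}$ in parallel and counts as a bundle of order $k$. For a fixed $0<p<1$ we use $\lceil b(b/p)^{n-k}\rceil$ such bands, so that, up to rounding, they fill a fraction proportional to $p^k$ of the sample. Gaps of length $b^j$ then have density proportional to $(p/b^2)^j$, which gives $\kappa=3+\ln(1/p)/\ln b$.

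Thresholds are independent, with distribution $F$ either uniform on $[0,1]$ or unit exponential. The total current is raised quasi-statically, and during an avalanche the most overloaded fuse is removed first.

We treat cross-links as unbreakable and free of resistance. With exponential thresholds this is a limit of the rules of Ref. [1], where all bonds, including cross-links, have unit conductance and uniform thresholds. To see this, replace each fuse by a segment of $h$ such bonds in series, and measure currents in units of $1/h$ and resistances in units of $h$. As $h\to\infty$, the segments acquire unit exponential thresholds and the cross-link resistances vanish. No bond carries more than the total current, which is bounded by the sum of the segment thresholds in one row. The probability that a cross-link fails therefore vanishes too. There are finitely many damage states and ties have probability zero, so the failure sequence converges in law to that of our network.

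The stress $x$ of a cell is its current per column of fuses, its strain $y$ is its voltage per row, and $r=y/x$. In a chain $r$ is the mean of the members' values, and in a bundle the same holds for $1/r$. We will show that the macroscopic response is $x=X(y)$, where

$$X(y)=y[1-F(y)],\qquad \rho(y)=\frac{yF'(y)}{1-F(y)},\qquad q=1-\rho=\frac{d\ln X}{d\ln y}.\tag{1}$$

The peak lies at the strain $y_p$ where $\rho=1$. We label loads by $y<y_p$, so that $I/I_p=X(y)/X(y_p)$. Below, $n$ is fixed and $J\subset(0,y_p)$ is a closed interval of loads. Our results are as follows.

**(A)** *Fix $b\ge2$ and let $m\to\infty$. The fraction of the fuses of $H_n$ that fail in $J$ tends to $\int_J dF$. The expected number $\mathcal N_J$ of avalanches per fuse obeys*

$$\int_J q^n\,dF-o(1)\le\mathcal N_J\le\int_J(1-\theta\rho)^n\,dF+o(1),\qquad\theta=(1-1/b)^2.\tag{2}$$

For the binary architecture, the mean size in a narrow load window thus satisfies

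$$L^{-\log_2(1-\rho/4)}\le\langle s\rangle\le L^{-\log_2(1-\rho)}.\tag{3}$$

No size-independent cut-off can exist at any load. Both exponents vanish linearly with the load, so the growth rate necessarily depends on load.

**(B)** *Let $b\to\infty$ with $b^{7n}\le m\le b^c$ for a fixed $c$. In a band of order $k$, the number of avalanches per fuse in $J$ converges in probability to $\int_Jq^k\,dF$. The number per fuse of those of size $s$ converges to*

$$\int_J q^k\,\beta(s;1-q^k)\,dF,\qquad\beta(s;R)=\frac{(sR)^{s-1}e^{-sR}}{s!}.\tag{4}$$

Bands in series evolve independently under current control, so (4) with $k=n$ also describes $H_n$. For $n=1$ it is the Borel law of Hemmer and Hansen [7]. For general $n$ it is an $s^{-3/2}$ law with cut-off $s_c\simeq2q^{-2n}$, which diverges with depth at every load. Near the peak, $s_c\propto(1-I/I_p)^{-n}$. Summed over the whole loading curve, the distribution decays as $s^{-2-1/(2n)}$, which generalizes the classical exponent $5/2$.

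**(C)** *In the graded network, take the limit (B), shrink $J$ to a point and let $n\to\infty$. The avalanche size distribution becomes*

$$P(s)=\frac{1-pq}{pq}\sum_{k\ge1}(pq)^k\beta(s;1-q^k).\tag{5}$$

*At every load $0<I<I_p$, as $s\to\infty$,*

$$P(s)=[1+o(1)]\,\Phi(s)\,s^{-\tau},\qquad\tau=2+\frac{\ln p}{2\ln q},\tag{6}$$

*where $\Phi$ is positive, continuous and log-periodic.*

For uniform thresholds, with $\Delta=\sqrt{1-I/I_p}$, this reads

$$\tau(I)=2+\frac{\ln(1/p)}{2\ln[(1+\Delta)/(2\Delta)]}.\tag{7}$$

The exponent decreases strictly and continuously from infinity to 2. For $p=1/2$, Eq. (7) gives $\tau\approx3.8$, $2.5$ and $2.2$ at $I/I_p=0.5$, $0.9$ and $0.99$. The microstructure enters through $\ln(1/p)=(\kappa-3)\ln b$.

The origin of these results is that a fuse can fail only while it carries the largest current it has ever seen. Each failure unloads the material in series with it. Consequently, only a fraction $q^{j-1}$ of the intact fuses in a bundle of order $j$ can respond to a small overload. The branching ratio is then $\rho(1+q+\dots+q^{k-1})=1-q^k$. We now prove this, and the statements above, in seven steps.

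**(i)** We first describe the failure sequence. Removing the most overloaded fuse is equivalent to a ramp protocol: raise the load from zero until a fuse fails, remove that fuse, and start again. Each such *step* has a critical stress and a critical strain. An avalanche begins at each *stress record*, a step whose stress exceeds those of all earlier steps, and lasts until the next one. *Strain records* are defined likewise. Since $r$ never decreases, a stress record is also a strain record.

A cell is in its *strain-controlled state* at $y$ if all steps before the first with strain above $y$ have occurred, and the last ramp has reached $y$. We write $r(y)$ for this state. Stress-controlled states are defined in the same way, and they are also strain-controlled.

All currents in a cell are proportional to its terminal current, so the order in which its fuses fail does not depend on its surroundings. A bundle merges the sequences of its members by always taking the step of lowest strain. A chain always takes the step of lowest stress, so its stress records are exactly those of its bundles.

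If a cell is in a strain-controlled state, then so is each subcell, up to an elastic unloading. For the members of a bundle this is immediate. Suppose it fails for a bundle $B$ in a chain $H$, and let $P$ be the last strain record of $B$. Since $P$, the strain of $B$ has stayed below its value at $P$, and hence so has the common stress. No other bundle has changed, so $r_H/r_B$ has decreased. The chain strain $y_Br_H/r_B$ is then below its value at $P$, a contradiction. Applied just before a step, this also shows that a strain record of a cell is a strain record of every subcell containing the failing fuse.

Let $i_f$ be the current in fuse $f$, and $\mu_f$ the largest current it has carried during the ramps. Its *deficit* is $d_f=\ln(\mu_f/i_f)$. An intact fuse is *active* if $d_f=0$. Put $\Lambda=-\ln(1-F)$, so that $d\Lambda/d\ln y=\rho$. The thresholds, transformed by $\Lambda$, are independent unit exponentials. By memorylessness, the steps therefore form a unit-rate Poisson process in the *exposure* $\sum_f\Lambda(\mu_f)$.

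**(ii)** We next control the mean response. Put $\delta=m^{-3/4}$ and fix $y_0<y_p$. For functions on $[0,y_0]$ with $g\in C^1$, write $f\simeq g$ if $f(0)=g(0)$ and, for all $y,y'$,

$$|(f-g)(y')-(f-g)(y)|\le\varepsilon\,(|y'-y|+\delta),\qquad\varepsilon=o(1).\tag{8}$$

This relation is preserved by averaging, smooth operations and composition. If $g'$ is bounded below by a positive constant, $f$ stays within $O(\varepsilon\delta)$ of its running maximum. Evaluating (8) at first-passage points then shows that inversion preserves the relation too.

Call an event *overwhelming* if its complement has probability smaller than any power of $1/m$. We claim that, with overwhelming probability, every cell satisfies

$$r(y)\simeq\frac1{1-F(y)},\qquad\text{broken fraction}\simeq F(y),\tag{9}$$

and the largest strain reached by each of its subcells is $\simeq y$.

For links, apply Chernoff's bound to the number of thresholds in each interval of length $\delta$, whose mean is of order $m^{1/4}$. For bundles, the claim follows by averaging.

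In a chain, each bundle has $y/r(y)\simeq X(y)$, and $X'>0$. Its strain under stress control is therefore $\simeq X^{-1}(x)$, and so is the average of these strains, which is the chain strain. Inverting again, the largest stress $\bar x(y)$ reached by the chain is $\simeq X(y)$. The damage in each bundle lies between that of its stress-controlled states just below and at $\bar x(y)$. These differ by $O(\varepsilon\delta)$, and composition proves the claim. Each level uses a slightly larger $y_0$ for its members.

The network thus reaches every stress below $X(y_p)$. Its stress is also the size-weighted mean of the stresses in its first-order bundles. By uniform convergence of their empirical load curves, none of these carries more than $X(y_p)+o(1)$. This identifies the peak load.

From here on, $o(1)$ is uniform for $y$ in compact subsets of $(0,y_p)$.

**(iii)** We need probabilities at a given strain, and obtain them from averages over short strain windows. Let $g(y)\in[0,1]$ depend on the strain-controlled histories, up to strain $y+o(1)$, of cells containing $N\le mb^{2n}$ fuses in total. Assume $g$ is unchanged when $y$ and all thresholds are multiplied by a common factor. Then, with $u=m^{-2/3}$,

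$$\mathbb E\,g(y)=\mathbb E\,\frac1u\int_0^u g(ye^v)\,dv+o(1).\tag{10}$$

To prove this, choose $y_0<y_1<y_2<y_p$. Map each threshold $t$ to $te^{v\chi(t)}$, where $\chi$ is smooth, equals 1 below $y_1$ and vanishes above $y_2$. By (ii), no fuse carries more than $y_1$, so with overwhelming probability the map merely rescales the history. It changes the threshold density by a factor $1+O(v)$, so the squared Hellinger distance is $O(v^2)$ per fuse. The joint laws then differ in total variation by $O(u\sqrt N)=O(m^{-1/6}b^n)$. This vanishes in both limits (A) and (B), proving (10).

Now let $U(y)$ be a nonnegative combination of the functions $\ln r(y)$ of such cells, with coefficients summing to $\alpha\le1$. Then $U\simeq\alpha\Lambda$. The function $Z=\ln y-U(y)$ grows at unit speed in $\ln y$ between downward jumps. The time it spends at its running maximum therefore equals the increase of that maximum. Since $\delta\ll u$, this increase is $[1-\alpha\rho+o(1)]u$ over a window of length $u$. Eq. (10) gives

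$$\Pr[Z\text{ is at its running maximum at }y]=1-\alpha\rho+o(1).\tag{11}$$

In particular, a strain-controlled chain or bundle is at its largest stress so far with probability $q+o(1)$.

**(iv)** We can now prove (A). Let $\nu^x_C(dy)$ and $\nu^y_C(dy)$ be the expected numbers, per fuse, of stress records and strain records of $C$ at strain $dy$. Inequalities between these measures are meant asymptotically, after integration against nonnegative continuous functions of compact support in $(0,y_p)$. The $o(1)$ differences between the strains of nested cells then do not matter.

A stress record of one member of a bundle is a stress record of the bundle whenever the joint current of the other members is at its running maximum. That event is independent of the first member and has probability $q+o(1)$. Stress records pass unchanged from bundles to chains. Taking single fuses as the members of $B_1$, induction gives $\nu^x_{H_n}\ge q^n\,dF$. This is the lower bound in (2).

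For the upper bound, consider a strain record $Q$ of $H=H_j$. Suppose it occurs in member 1 of a bundle $B$, when $B$ has strain $y$. By (i), $Q$ is also a strain record of that member. For small $\eta>0$, use the other members of $B$ to define

$$U=(1-\eta)\frac{b-1}{b^2}\sum_{i=2}^b\ln r_i .$$

We claim that $Z=\ln y-U$ must be at its running maximum at $y$, provided the estimates (ii) hold.

If it is not, the maximum was attained just before a step $P$ at a strain $y'<y$, and $y-y'=o(1)$ by (ii). Take any step $S$ of $B$ from $P$ to $Q$. Let $D_C$ denote the increase of $\ln r_C$ from just before $P$ to just before $S$. All resistances involved agree up to factors $1+o(1)$, so $D_B\ge[1-o(1)]\,b^{-1}\sum_{i\ge2}D_i$. Because $Z$ has not exceeded its value before $P$,

$$\ln(y_S/y')\le(1-\eta)\frac{b-1}{b^2}\sum_{i\ge2}D_i\le(1-\eta/2)(1-1/b)\,D_B.\tag{12}$$

Hence none of these steps has a higher stress than $P$, and no other bundle of $H$ changes in the meantime. It follows that $D_H=[1+o(1)]D_B/b$. From $P$ to $Q$, the logarithm of the chain strain changes by $\ln(y/y')-D_B+D_H$, which is negative by (12). This contradicts the choice of $Q$ and proves the claim.

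The function $Z$ is independent of member 1. Applying (11) with $\alpha=(1-\eta)\theta$ and letting $\eta\to0$ gives

$$\nu^y_{H_j}\le(1-\theta\rho)\,\nu^y_{H_{j-1}}.$$

Since $\nu^y_{H_0}=dF$ and $\nu^x\le\nu^y$, this completes (2). The broken fraction follows from (9).

**(v)** We turn to the limit (B) and count active fuses. Fix $K>0$. We claim that, with overwhelming probability, every bundle $B$ of order $j$ satisfies

$$\#\{\text{active}\},\ \ \#\{\text{intact with }d_f\le K/N_B\}\;=\;N_B\,[(1-F)q^{j-1}+o(1)]\tag{13}$$

in all its strain-controlled states with $y$ in a given compact subset of $(0,y_p)$. For $j=1$, every intact fuse is active and (9) suffices.

Assume (13) for order $j$, and consider the chain $H_j$, with $N$ fuses, at strain $y$. If it is at its largest stress so far, all its bundles are in strain-controlled states at strains $y+o(1)$. Otherwise, all fuses outside one bundle have been unloaded and are inactive. By (11), the expected active fraction of the chain is $(1-F)q^j+o(1)$.

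Between steps, every positive deficit falls at unit speed in $\ln y$. By (9), a window of length $u$ contains $O(Nu)$ steps. For fixed $\eta>0$, Eq. (10) therefore bounds two quantities by $C\eta+o(1)$. One is the expected fraction of fuses with $0<d_f\le2\eta/N$. The other is the probability of a step within the next $\eta/N$ of $\ln y$.

A bundle of order $j+1$ contains at least $b$ independent chains $H_j$. Apply Hoeffding's inequality to these three averages on a grid of spacing $\eta/N$ in $\ln y$. Deviations larger than $\eta$ have probability $O(e^{-2b\eta^2})$, while the numbers of grid points and bundles are polynomial in $b$.

Between grid points, consider a chain that has no step. Its active fuses remain active. Any fuse with $d_f\le\eta/N$ had $d_f\le2\eta/N$ at the preceding grid point. Finally, $K/N_B\le\eta/N$ for large $b$. Thus (13) holds for order $j+1$ with error $O(\eta)$, and $\eta$ is arbitrary.

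**(vi)** Consider a band of order $k$ at applied stress $x=X(y)$, in a stable state where the estimates (ii) and (v) hold. These are properties of the past, so conditioning on them leaves the Poisson description of (i) intact. Kirchhoff's laws give

$$i_f=x\prod_{B\ni f}r_B\Big/\prod_{H\ni f}r_H=y+o(1).\tag{14}$$

The products run over the bundles and chains of order at least 1 in the band that contain $f$. For $f\in B$, step (i) allows us to write $d_f=d_f^B+d_B$. Here $d_f^B$ is the deficit in the strain-controlled state of $B$, and $d_B\ge0$ is the logarithmic unloading of $B$.

Suppose an avalanche has broken the fuses $e_1,\dots,e_l$, with $l$ bounded, and that $l_C$ of them lie in the cell $C$. Then

$$\ln r_C\ \text{ has increased by }\ [1+o(1)]\,\frac{l_C}{(1-F)N_C}.\tag{15}$$

For a first-order bundle, this follows by counting intact fuses. The averaging rules carry it to larger cells, because all values of $r$ agree up to factors $1+o(1)$.

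Let $E_l$ be the exposure accumulated since the failure of $e_1$, if the next ramp reaches $x$ without a further step. We show that, uniformly over all possible $e_1,\dots,e_l$,

$$E_l=\sum_{j=1}^k\ \sum_{B\text{ of order }j}\rho\,q^{j-1}l_B+o(1)=l\,(1-q^k)+o(1).\tag{16}$$

For the upper bound, assign each fuse $f$ to the smallest bundle $B$ that contains both $f$ and some $e_i$. Each larger bundle has at least $b^2N_B$ fuses. By (14) and (15), $\ln i_f$ has at no stage exceeded its initial value by more than $[1+o(1)]\,l_B/[(1-F)N_B]$. Hence $f$ gains exposure only if $d_f^B\le K/N_B$, for a fixed $K$. It then gains at most $\rho+o(1)$ times that increase. Summing with (13) gives the upper bound.

For the lower bound, we first check that every bundle with $l_B>0$ had $d_B=O(1/(b^2N_B))$ initially. If $e_1\in B$, then $d_B=0$, because $e_1$ was active. Otherwise, the first $e_i$ in $B$ had its deficit removed by failures outside $B$. By (14) and (15), these raise $\ln i_{e_i}$ by only $O(1/(b^2N_B))$, and $d_B\le d_{e_i}$.

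Now take the fuses of $B$ with $d_f^B=0$ that lie in members of $B$ containing no $e_i$. For first-order bundles the members are single fuses. This restriction excludes at most a fraction $l/b$ of $B$, and the resulting sets are disjoint for different $B$. The only negative contributions to their change in $\ln i_f$ come from chains containing $B$, and are $O(1/(bN_B))$. Each of these fuses therefore gains exposure at least $[\rho-o(1)]\,l_B/[(1-F)N_B]$. Summing with (13) proves (16).

Put $R=1-q^k$, and let $T_1<T_2<\dots$ be the exposures at the steps following $e_1$. These form a unit Poisson process, and the avalanche continues beyond its $l$th failure exactly when $T_l<E_l$. The probability of size $s$ thus tends to

$$\Pr[T_l<lR\text{ for all }l<s,\ T_s>sR].$$

This event requires exactly $s-1$ points in $[0,sR]$. Given that, the ballot theorem [11] says that the inequalities $T_l<lR$ all hold with probability $1/s$. The limit is therefore $\beta(s;R)$.

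Avalanches start through the active fuses of the band. By (13), the expected number starting in a stress increment is, to leading order,

$$N(1-F)\,q^{k-1}\rho\,d\ln x=Nq^k\,dF,$$

where $N$ is the number of fuses in the band. Stop the process at the first stable state that violates our estimates, an event of vanishing probability. The number of avalanches, in total or of a given size, then differs from its integrated conditional rate by a martingale of variance $O(N)$. This proves (B).

**(vii)** It remains to extract the tails. Weighting (4) by $p^k$ and normalizing gives (5). Write

$$\beta(s;R)=c_sR^{-1}e^{-s\psi(R)},\qquad\psi(R)=R-1-\ln R,\qquad c_s=\frac{s^{s-1}e^{-s}}{s!}\sim\frac{s^{-3/2}}{\sqrt{2\pi}}.$$

We have $\psi(1-z)\ge z^2/2$, and $\psi(1-z)\sim z^2/2$ as $z\to0$. This gives the cut-off stated after (4).

Put $\gamma=\ln(pq)/\ln q^2$ and $z_k=sq^{2k}$, so that $(pq)^k=s^{-\gamma}z_k^\gamma$. After extracting the factor $c_ss^{-\gamma}$, the $k$th term of the sum in (5) is at most $\rho^{-1}z_k^\gamma e^{-z_k/2}$. The terms with $z_k\notin[1/A,A]$ thus have a uniformly small sum when $A$ is large. For the remaining terms, $q^k\to0$ as $s\to\infty$. We obtain (6), with $\tau=3/2+\gamma$ and

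$$\Phi(s)=\frac{1-pq}{pq\sqrt{2\pi}}\sum_{k=-\infty}^{\infty}(sq^{2k})^{\gamma}\,e^{-sq^{2k}/2}=\Phi(s/q^2).\tag{17}$$

For uniform thresholds, $y=(1-\Delta)/2$ and $q=2\Delta/(1+\Delta)$, which gives (7). This proves (C).

Finally, the interval in (4) may be extended to $(0,y_p)$ when the final, catastrophic avalanche is excluded. Loads near zero break few fuses, by (9). In a stable state near the peak load, almost all first-order bundles must carry nearly their own peak stress, which forces their broken fractions to be close to $F(y_p)$. Loads near the peak therefore also contribute few precursors. For large $s$ the integral is dominated by $y$ near $y_p$, where $dF\propto dq$. For $H_n$ it behaves as

$$s^{-3/2}\int_0^\infty q^ne^{-sq^{2n}/2}\,dq\ \propto\ s^{-2-1/(2n)},$$

as stated.

In summary, nested cross-linking drives the branching ratio of avalanches towards one at every load, at a rate per level set by the softening of the material. In a regular network with a wide generator, the cut-off diverges with depth and the exponent is $3/2$. When deep modules are exponentially rare, their exponentially large avalanches produce a power law with the exponent (6). This establishes in a fracture model the rare-region mechanism of Ref. [2], and gives an explicit relation between avalanche exponent, load and gap statistics.

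The proofs need many fibers per link, and cross-links that are either ideal or widely spaced. They do not cover the single-fiber square cells simulated in Ref. [1], nor the randomly cross-linked reference networks studied there. For the binary generator we have obtained the bounds (3), but not the full distribution. It remains open whether a regular network with finite $b$ has an asymptotic exponent $\tau$ that varies with load, or whether the variation seen in simulations is a crossover.

**References**

[1] P. Moretti, B. Dietemann and M. Zaiser, arXiv:1711.05802; published with N. Esfandiary in Sci. Rep. **8**, 12090 (2018).

[2] P. Moretti and M. A. Muñoz, Nat. Commun. **4**, 2521 (2013).

[3] S. A. Hosseini, P. Moretti, D. Konstantinidis and M. Zaiser, Int. J. Fract. **227**, 243 (2021).

[4] M. Pournajar et al., arXiv:2303.09214.

[5] S. Biswas and M. Zaiser, Phys. Rev. E **100**, 022133 (2019).

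[6] W. I. Newman and A. M. Gabrielov, Int. J. Fract. **50**, 1 (1991).

[7] P. C. Hemmer and A. Hansen, J. Appl. Mech. **59**, 909 (1992).

[8] M. Kloster, A. Hansen and P. C. Hemmer, Phys. Rev. E **56**, 2615 (1997).

[9] J. Lin, T. Gueudré, A. Rosso and M. Wyart, Phys. Rev. Lett. **115**, 168001 (2015).

[10] M. Müller and M. Wyart, Annu. Rev. Condens. Matter Phys. **6**, 177 (2015).

[11] L. Takács, *Combinatorial Methods in the Theory of Stochastic Processes* (Wiley, New York, 1967).
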